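\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand\sO{{\mathcal O}}
\newcommand\sF{{\mathcal F}}
\newcommand\sI{{\mathcal I}}
\newcommand\sL{{\mathcal L}}
\newcommand\sM{{\mathcal M}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\Pic{{\rm Pic}^{\circ}}
\newcommand\ctop{\chi_{\rm top}}

\title[Chern numbers and algebraic dimension]{Chern numbers and algebraic dimension of compact complex manifolds with vanishing second Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A compact complex manifold $X$ with $b_2(X)=0$ is not Moishezon, but its algebraic dimension $a(X)$ can be as large as $\dim X-1$. Hopf and Calabi--Eckmann manifolds are examples, and their Euler characteristic is zero. How many meromorphic functions can $X$ carry if $\ctop(X)\ne0$?

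For threefolds the answer is known. Campana--Demailly--Peternell \cite{CDP98}, \cite[Theorem 2.1]{CDP20} and Lehn--Rollenske--Schinko \cite{LRS18} exclude $a(X)=2$; see also \cite{HV}. The value $a(X)=1$, which was also believed to be impossible, is attained by the complex structure on $S^6$ of \cite{AC26}, \cite{En26}. The proofs of the bound use that, on a threefold, Serre duality reduces the vanishing of cohomology to degrees $0$ and $1$. We know of no earlier result in dimension at least four, where this reduction leaves the middle cohomology untouched.

In this paper we prove the bound $a(X)\le1$ for fourfolds. In arbitrary dimension $n$ we settle the case $a(X)=n-1$, and we show that the Todd genus vanishes when $a(X)=n-2\ge1$. No assumption is made on the algebraic reduction or on its singular fibers.

\section{Statement of the results}

Throughout, $X$ is a connected compact complex manifold of dimension $n$ with $b_2(X)=0$.

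\begin{theorem}\label{MT1}
Assume that $n=4$ and $a(X)\ge2$. Then all Chern numbers of $X$ vanish. In particular, $X$ has Euler characteristic zero and signature zero.
\end{theorem}

The main step is valid in every dimension.

\begin{theorem}\label{MT2}
Assume that $n\ge3$ and $a(X)\ge n-2$. Then
\begin{enumerate}
\item $H^i(X,\sM)=0$ for all $i$ and for general $\sM\in\Pic(X)$;
\item $\chi(X,\sO_X)=0$.
\end{enumerate}
\end{theorem}

In algebraic codimension one, the vanishing has a geometric cause.

\begin{theorem}\label{MT3}
Assume that $n\ge2$ and $a(X)=n-1$. Then an elliptic curve acts holomorphically on $X$ with finite stabilizers, and all Chern numbers of $X$ vanish.
\end{theorem}

These theorems give purely topological bounds for the algebraic dimension.

\begin{corollary}
\begin{enumerate}
\item If $n=4$ and $b_1(X)=b_3(X)=0$, then $a(X)\le1$.
\item If $\ctop(X)\ne0$, then $a(X)\le n-2$.
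\item If $\ctop(X)\ne0$, $n\ge4$ is even and $b_2(X)=b_4(X)=\dots=b_n(X)=0$, then $a(X)\le n-3$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1) we have $\ctop(X)=2+b_4(X)>0$, so Theorem \ref{MT1} applies. Assertion (2) follows from Theorem \ref{MT3}, since a Moishezon manifold has $b_2>0$. In (3) every Chern number other than $c_n$ vanishes. Riemann--Roch then gives
$$\chi(X,\sO_X)=\frac{B_n}{n!}\,\ctop(X)\ne0,$$
where $B_n$ is the Bernoulli number, and we apply Theorem \ref{MT2}.
\end{proof}

For $n\ge5$ and $a(X)=n-2$ we do not decide whether $\ctop(X)$ must always vanish.

Here is the plan for the first two theorems. Twisting by topologically trivial line bundles, as in \cite{CDP98} and \cite{CDP20}, kills the cohomology of any vector bundle in degrees $0,1,n-1,n$ (Section \ref{sec:pencil}). On a fourfold this gives two inequalities between Chern numbers, which reduce Theorem \ref{MT1} to Theorem \ref{MT2}.

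For Theorem \ref{MT2} we fiber a modification of $X$ in surfaces and show that all direct images of a suitable line bundle vanish. Section \ref{sec:fiber} treats the general point of the base. For a projective morphism one would now invoke Koll\'ar's torsion freeness theorem \cite{Ko86}, which is not available here. We treat points of codimension one by a topological argument (Section \ref{sec:deg}). We then show that a non-zero direct image always becomes visible in codimension one on some blow-up of the base (Section \ref{sec:purity}).

\begin{notation}\label{not}
The group $H^2(X,\Z)$ is finite; let $e$ be its order. The $e$-th power of any line bundle lies in $\Pic(X)=\exp H^1(X,\sO_X)$. The bundles $\exp\xi$ form a holomorphic family, and \emph{general} means that $\xi$ avoids a proper analytic subset. By semicontinuity, a vanishing statement which holds for one element of $\Pic(X)$ holds for the general one.

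The sign $\equiv$ denotes equality in real cohomology. Resolutions of singularities are chosen functorially. They are therefore equivariant, and isomorphisms over the smooth locus. For a modification $\tau:Z'\to Z$ of manifolds we have $R\tau_*\sO_{Z'}=\sO_Z$ and $R\tau_*\omega_{Z'}=\omega_Z$. If $\psi$ is a character of a finite cyclic group, the subscript $\psi$ denotes the corresponding eigenspace or eigensheaf.
\end{notation}

\section{Pencils with base points}\label{sec:pencil}

This section carries the method of \cite[Theorem 2.1]{CDP20} over to dimension $n$. The successive twisting by fiber components comes from there. We give the complete argument.

\begin{lemma}\label{lem:h0}
Let $S$ be an irreducible reduced compact complex space, $W$ a vector bundle on $S$, and $\sL$ a line bundle with a section $s\ne0$ which vanishes somewhere. Then $H^0(S,W\otimes\sL^{-k})=0$ for $k\gg0$.
\end{lemma}

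\begin{proof}
The subspaces $s^kH^0(S,W\otimes\sL^{-k})$ of the finite-dimensional space $H^0(S,W)$ decrease with $k$. By Krull's theorem their intersection is zero.
\end{proof}

\begin{proposition}\label{prop:pencil}
Assume that $a(X)\ge2$, and let $V$ be a vector bundle on $X$. Then $H^i(X,V\otimes\sM)=0$ for $i\in\{0,1,n-1,n\}$ and general $\sM\in\Pic(X)$.
\end{proposition}

\begin{proof}
By Serre duality and semicontinuity it is enough to find one $\sM$ which works for $i\ge n-1$.

Pull back a general pencil of lines by a dominant meromorphic map $X\dashrightarrow\PP_2$. We obtain a pencil of divisors $X_c\in|\sL|$, $c\in\PP_1$, whose base scheme $Z$ is a non-empty complete intersection of codimension $2$. The blow-up $\sigma:X'\to X$ of $Z$ carries a flat map $p:X'\to\PP_1$ with fibers $X_c$.

Consider the Stein factorization of $p$ on a resolution of $X'$. The preimage of a point of $Z$ maps onto $\PP_1$, hence onto the intermediate curve. It follows that each connected component of each $X_c$ meets $Z$. Moreover, for $c$ outside a finite set $\Sigma$, each irreducible component of $X_c$ meets $Z$.

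Give level $0$ to the irreducible components of $X_c$ which meet $Z$. Inductively, give level $j$ to the remaining components which meet one of level $j-1$. Let $D_j$ be the sum of the components of level $j$ of all $X_c$ with $c\in\Sigma$, and let $r$ be the highest level. We look for a line bundle
$$\sM_0=\sO_X\Big(\sum_{j<r}m_jD_j\Big)$$
and an integer $k$, with $k$ and all $m_j$ divisible by $e$, such that
\begin{equation}\label{eq:h0fib}
H^0(X_c,W\otimes\sM_0^{-1}\otimes\sL^{-k})=0\quad\text{for all }c,
\qquad W=V^*\otimes\omega_X\otimes\sL.
\end{equation}
The sheaf $\sO_{X_c}$ has a finite filtration with quotients $\sO_S(-D')$, where $S$ is a reduced irreducible component and $0\le D'\le X_c$. So for a given $c$ it suffices to kill the sections of finitely many vector bundles on each $S$.

Let $S$ have level $j\ge1$. Then $\sL_{|S}$ is trivial and $S$ is disjoint from $D_i$ for $i<j-1$. The divisor $D_{j-1}$ meets $S$ and does not contain it. Once the $m_i$ with $i\ge j$ are fixed, Lemma \ref{lem:h0} gives the required vanishing on $S$ for $m_{j-1}\gg0$, whatever the remaining exponents are. We choose $m_{r-1},\dots,m_0$ in this order.

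On a component of level $0$ the lemma applies to $\sL$. Thus the group in (\ref{eq:h0fib}) vanishes for $k\ge k(c)$. Vanishing for one value of $k$ implies vanishing for all larger values, because $\sL$ has a section which is not a zero divisor on $X_c$. By semicontinuity and compactness of $\PP_1$, a single $k$ works for all $c$.

Set $V'=V\otimes\sM_0\otimes\sL^k$. By duality on $X_c$ and base change, $R^{n-1}p_*\sigma^*V'=0$. For $l\gg0$ and $i\ge n-1$, the Leray spectral sequence now gives
$$H^i(X,V'\otimes\sL^l\otimes\sI_Z^l)=H^i(X',\sigma^*V'\otimes p^*\sO(l))=0.$$
Since $\dim Z=n-2$, we conclude that $H^i(X,V'\otimes\sL^l)=0$. It remains to take $l$ divisible by $e$.
\end{proof}

\begin{corollary}\label{cor:ineq}
If $n=4$ and $a(X)\ge2$, then $\chi(X,V)\ge0$ for every vector bundle $V$. In particular,
$$-9\chi(X,\sO_X)\le c_4(X)\le24\chi(X,\sO_X).$$
\end{corollary}

\begin{proof}
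For general $\sM$ we have $\chi(X,V)=\chi(X,V\otimes\sM)=h^2(X,V\otimes\sM)$. Since $c_1(X)\equiv0$, Riemann--Roch reads
\begin{equation}\label{eq:RR}
\begin{gathered}
\chi(\sO_X)=\frac{3c_2^2-c_4}{720},\\
\chi(\Omega^1_X)=4\chi(\sO_X)-\frac{c_4}{6},\qquad
\chi(\Omega^2_X)=6\chi(\sO_X)+\frac{2c_4}{3}.
\end{gathered}
\end{equation}
Now take $V=\Omega^1_X$ and $V=\Omega^2_X$.
\end{proof}

\section{The general fiber}\label{sec:fiber}

In this section $n\ge3$ and $a(X)\ge d:=n-2$. For the classification of surfaces we refer to \cite{BHPV04}.

\begin{notation}\label{not:fib}
Choose a dominant meromorphic map $X\dashrightarrow B=\PP_d$, defined by sections of a line bundle $\sL$. Let $\sigma:\hat X\to X$ be a principalization of the base ideal which is an isomorphism outside the base locus. Let $f:\hat X\to B$ be the induced map; its fibers may be disconnected. Then
$$\sigma^*\sL=f^*\sO(1)\otimes\sO_{\hat X}(E).$$
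Here $E\ge0$ has simple normal crossing support, and this support contains the exceptional set of $\sigma$. Possibly $E=0$. Write $\sL^e=\exp\xi$ and put
$$\sL_t=\sigma^*\exp(t\xi),\qquad t\in\C.$$
For a general hyperplane $H$, the divisor $D=e(f^*H+E)$ has simple normal crossing support, and $\sL_1=\sO_{\hat X}(D)$.

Let $B^\circ\subset B\setminus H$ be a dense Zariski open set over which $\hat X$ and all strata of $E$ are smooth. For $b\in B^\circ$, let $\Gamma_b$ be the reduced curve $E\cap\hat X_b$.
\end{notation}

\begin{lemma}\label{lem:ends}
There are $t\in\C$ and $b\in B^\circ$ such that
$$H^q(\hat X_b,\Omega^p_{\hat X_b}(\log\Gamma_b)\otimes\sL_t)=0$$
for $q=0,2$ and all $p$.
\end{lemma}

\begin{proof}
Put $W=\bigoplus_p\Omega^{p+d}_{\hat X}(\log E)$. By Lemma \ref{lem:h0}, $H^0(\hat X,W\otimes\sL_t)=0$ for very negative integers $t$, hence for all $t$ outside a discrete set. We may therefore choose $t$ such that $H^0(\hat X,W\otimes\sL_{\pm t+k})=0$ for all $k\in\Z$. For $k\ge0$ we have an inclusion
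$$f_*(W\otimes\sL_{\pm t})\otimes\sO(ek)\subset f_*(W\otimes\sL_{\pm t+k}).$$
The left hand side is globally generated for large $k$. Hence $f_*(W\otimes\sL_{\pm t})=0$, and $W\otimes\sL_{\pm t}$ has no sections on a general fiber $\hat X_b$.

Wedge product with a local volume form of $B$ embeds $\Omega^p_{\hat X_b}(\log\Gamma_b)$ in $W_{|\hat X_b}$. This settles $q=0$. The group with $q=2$ is dual to the space of sections of
$$\Omega^{2-p}_{\hat X_b}(\log\Gamma_b)(-\Gamma_b)\otimes\sL_{-t},$$
so it vanishes too.
\end{proof}

We fix this point $b$. Let $F$ be a connected component of $\hat X_b$ and set $\Gamma=\Gamma_b\cap F$.

\begin{lemma}\label{lem:chi}
$\chi(F,\Omega^p_F(\log\Gamma))=0$ for all $p$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:ends} gives $\chi(\sO_F)\le0$. Since $K_X\equiv0$, the class $K_F$ is represented in real cohomology by the effective divisor $K_{\hat X/X}|_F$, which is supported in $\Gamma$. Moreover $E_{|F}\equiv0$. So either $\Gamma=\emptyset$ and $K_F\equiv0$, or $F$ is not K\"ahler. In both cases $F$ is not birationally ruled, and therefore $\chi(\sO_F)=0$. We claim that
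\begin{equation}\label{eq:claim}
\chi(\sO_\Gamma)=0\qquad\text{and}\qquad\ctop(F\setminus\Gamma)=0.
\end{equation}
If $\Gamma=\emptyset$, this is Noether's formula.

Suppose that $\Gamma\ne\emptyset$. A $(-1)$-curve has negative intersection with $K_F$, so it lies in $\Gamma$. After contracting it, the divisor $E_{|F}\equiv0$ is the pull-back of its image, and the same argument applies on the new surface. We arrive at a minimal model $F\to F_0$ and a curve $\Gamma_0\subset F_0$ with the following properties: $\Gamma$ is the preimage of $\Gamma_0$, we have $F\setminus\Gamma\simeq F_0\setminus\Gamma_0$, and $K_{F_0}$ is cohomologous to an effective divisor.

On a non-algebraic surface every line bundle has non-positive square. By adjunction, a curve with $K_{F_0}\cdot C<0$ would be smooth rational with $C^2\in\{0,-1\}$. This is impossible, because $F_0$ is minimal and not ruled. Hence $K_{F_0}^2\ge0$. It follows that $K_{F_0}^2=0$, and $c_2(F_0)=0$ by Noether's formula.

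If $a(F_0)=1$, all curves lie in fibers of the elliptic fibration. As $c_2(F_0)=0$, every fiber has smooth reduction. If $a(F_0)=0$, then $F_0$ is of class VII, has $b_2=0$ and contains a curve. By Kodaira's theorem it is a Hopf surface \cite[V.18]{BHPV04}. In either case $\Gamma_0$ is a disjoint union of smooth elliptic curves. The curve $\Gamma$ is obtained from it by attaching trees of rational curves, and (\ref{eq:claim}) follows.

Now $\chi(\Omega^2_F(\log\Gamma))=\chi(\sO_F(-\Gamma))=0$. The case $p=1$ follows from
$$\sum_p(-1)^p\chi(\Omega^p_F(\log\Gamma))=\ctop(F\setminus\Gamma).$$
\end{proof}

\begin{proposition}\label{prop:fiber}
For all sufficiently large integers $N$ and all $p,q$,
$$H^q(\hat X_b,\Omega^p_{\hat X_b}(\log\Gamma_b)\otimes\sL_{-1/N})=0.$$
\end{proposition}

\begin{proof}
By the two lemmas, the vanishing holds for some $\sL_t$ in place of $\sL_{-1/N}$. The values of $t$ for which it fails thus form a proper analytic subset of $\C$, and such a set cannot accumulate at $0$.
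\end{proof}

\section{Degenerations of surfaces}\label{sec:deg}

We need two facts about semistable degenerations of surfaces which survive without a K\"ahler hypothesis. One is the degree two case of a surjectivity familiar from Hodge theory \cite{St76}. The other is the torsion freeness of the first direct image of the structure sheaf, which goes back to Raynaud; see \cite[Section 2]{Vi26} for the analytic case.

\begin{lemma}\label{lem:snc}
Let $S$ be a reduced compact surface with simple normal crossings. Then $H^2(S,\C)\to H^2(S,\sO_S)$ is surjective.
\end{lemma}

\begin{proof}
Let $T$ be the singular curve of $S$, let $S_i$ be the components, and put $T_i=T\cap S_i$. The ideal of $T$ is $\bigoplus_i\sO_{S_i}(-T_i)$, so $H^2(S,\sO_S)$ is a quotient of $\bigoplus_iH^2(S_i,\sO(-T_i))$. It therefore suffices to show that
\begin{equation}\label{eq:surj}
H^2(S_i,T_i;\C)\to H^2(S_i,\sO(-T_i))
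\end{equation}
is surjective.

Holomorphic $2$-forms on $S_i$ are closed. Their conjugates span $H^2(S_i,\sO)$, by Serre duality and the inequality $\int\eta\wedge\bar\eta>0$. These conjugates restrict to zero in $H^2(T_i,\C)$, so their classes lift to $H^2(S_i,T_i;\C)$. Furthermore $H^1(T_i,\C)\to H^1(T_i,\sO)$ is surjective, as $T_i$ is a nodal curve. Comparing the sequence of the pair $(S_i,T_i)$ with the sequence of the ideal of $T_i$ shows that (\ref{eq:surj}) is surjective.
\end{proof}

\begin{proposition}\label{prop:disc}
Let $h:Y\to\Delta$ be a proper flat map from a three-dimensional manifold, possibly disconnected, to a disc. Suppose that $h$ is smooth over the punctured disc $\Delta^*$. Let a finite cyclic group $G$ act on $Y$ over $\Delta$, and let $\psi$ be a character. Assume the following.
\begin{enumerate}
\item The sheaves $(R^ih_*\sO_Y)_\psi$ vanish on $\Delta^*$.
\item There is a $G$-invariant set $Y^\circ\subset h^{-1}(\Delta^*)$, whose complement in $Y$ is analytic and nowhere dense, such that $Y^\circ\to\Delta^*$ is a topological fiber bundle with $H^*(Y^\circ_s,\C)_\psi=0$.
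\end{enumerate}
Then $(R^ih_*\sO_Y)_\psi=0$ for all $i$.
\end{proposition}

\begin{proof}
We may shrink $\Delta$ at any time. By \cite{KKMS73}, after a base change $s\mapsto s^m$ the family has a smooth bimeromorphic model whose central fiber is reduced with simple normal crossings. We replace $Y$ by an equivariant resolution of this base change. The hypotheses persist, and by the trace map the old stalks of $R^ih_*\sO$ inject into the new ones.

We claim that
\begin{enumerate}
\item[(a)] $R^1h_*\sO_Y$ is torsion free;
\item[(b)] the $\sO_{\Delta,0}$-module $(R^2h_*\sO_Y)_0$ is generated by the image of $(R^2h_*\C)_0$.
\end{enumerate}
Both statements are invariant under modifications between manifolds. Indeed, the coherent direct images do not change. The second cohomology changes only by classes of divisors, and these map to zero in $H^2(\sO)$.

So we may verify the claim on the semistable model; no group action is needed there. Holomorphic functions on the reduced fiber $Y_0$ are locally constant and hence extend to a neighborhood. The sequence
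$$0\to\sO_Y\xrightarrow{\,s\,}\sO_Y\to\sO_{Y_0}\to0$$
then gives (a). Since $R^3h_*\sO_Y=0$, it also identifies $(R^2h_*\sO_Y)_0/s$ with $H^2(Y_0,\sO_{Y_0})$. Thus (b) follows from Lemma \ref{lem:snc} and Nakayama's lemma.

We return to the equivariant model. For $i=0,1$ the sheaf $(R^ih_*\sO_Y)_\psi$ is torsion free and supported at $0$, so it is zero. For $i=2$, statement (b) shows that its stalk is generated by the image of $H^2(Y,\C)_\psi$. By (2) and the Leray spectral sequence, $H^2(Y^\circ,\C)_\psi=0$. Every class in $H^2(Y,\C)_\psi$ is therefore a linear combination of classes of divisors contained in $Y\setminus Y^\circ$. Its image in $H^2(Y,\sO_Y)$ is zero.
\end{proof}

\section{Direct images supported in codimension two}\label{sec:purity}

Let $g:Z\to B$ be a surjective holomorphic map from a connected compact manifold of dimension $n$ to a projective manifold of dimension $d$. Let a finite cyclic group act on $Z$ over $B$, and fix a character $\psi$.

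By a \emph{model} we mean a birational morphism $\pi:B'\to B$ from a projective manifold. We resolve the main component of $Z\times_BB'$ and obtain $\tau:Z'\to Z$ and $g':Z'\to B'$. The sheaves
$$\sF^i(B')=(R^ig'_*\sO_{Z'})_\psi$$
do not depend on the resolution. They are algebraic by GAGA, and there is a spectral sequence
\begin{equation}\label{eq:leray}
R^p\pi_*\sF^q(B')\Longrightarrow\sF^{p+q}(B).
\end{equation}

The next lemma gives a bound which is uniform over all models.

\begin{lemma}\label{lem:discr}
There is a positive integer $C$, depending only on $g$, such that for every model
$$g'^*\Big\lfloor\frac1C\,K_{B'/B}\Big\rfloor\le K_{Z'/Z}.$$
\end{lemma}

\begin{proof}
Cover $Z$ by finitely many relatively compact coordinate balls, each mapping into a chart of $B$. After renumbering the coordinates $z_j$ on each ball, we can write
$$g^*(dw_1\wedge\dots\wedge dw_d)\wedge dz_{d+1}\wedge\dots\wedge dz_n=J\,dz_1\wedge\dots\wedge dz_n$$
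with $J$ not identically zero. Choose $C$ such that these finitely many functions have multiplicity at most $C-1$ at every point.

Let $P\subset Z'$ be a prime divisor, and let $A=1+{\rm ord}_PK_{Z'/Z}$ be its log discrepancy. Take a ball meeting $\tau(P)$. The log canonical threshold of a function on a manifold is at least the inverse of its multiplicity; this is Skoda's estimate, see \cite[9.5.13]{La04}. Hence ${\rm ord}_PJ\le(C-1)A$.

The pull-back of the displayed form to $Z'$ has order ${\rm ord}_PJ+A-1$ along $P$. It is divisible by a local equation of $g'^*K_{B'/B}$. Therefore
$${\rm ord}_P\,g'^*K_{B'/B}\le CA-1.$$
So the coefficient of $P$ in $g'^*\lfloor K_{B'/B}/C\rfloor$ is an integer smaller than $A$.
\end{proof}

\begin{proposition}\label{prop:purity}
Assume that on every model $B'$ all sheaves $\sF^i(B')$ vanish outside a subset of codimension at least $2$. Then $\sF^i(B)=0$ for all $i$.
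\end{proposition}

\begin{proof}
Suppose not. Let $\delta\le d-2$ be the largest dimension of the support of any $\sF^i(B')$, as $i$ and $B'$ vary. After replacing $B$ by a model, we may assume that $\bigoplus_i\sF^i(B)$ has a support component of dimension $\delta$. Let $\eta$ be its generic point, and let $\ell>0$ be the length of the stalk at $\eta$.

\smallskip\noindent{\it Step 1.}
Let $B'$ be a model. Call a scheme point $\eta'$ over $\eta$ \emph{special} if it lies in the support of $\bigoplus_i\sF^i(B')$. The closure of a special point has dimension at least $\delta$. By maximality of $\delta$, it is a component of the support and is generically finite over the closure of $\eta$. So there are finitely many special points, and the support is finite over a neighborhood of $\eta$. There (\ref{eq:leray}) degenerates:
\begin{equation}\label{eq:push}
\sF^i(B)_\eta=(\pi_*\sF^i(B'))_\eta.
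\end{equation}
In particular, the stalk at each special point has length at most $\ell$. The same argument shows that a morphism of models sends special points to special points.

\smallskip\noindent{\it Step 2.}
Put $B_0=B$. Construct $B_{k+1}\to B_k$ by blowing up the reduced closure of the set of special points and resolving the singularities. Near each special point this is the blow-up of a smooth center of codimension at least $2$. By induction, for $k\ge1$ every special point of $B_k$ lies on a prime divisor whose coefficient in $K_{B_k/B}$ is at least $k$.

Take $B'=B_{C\ell}$ and $\Theta=\lfloor K_{B'/B}/C\rfloor$. At a special point $\eta'$, a local equation of $\Theta$ lies in $\mathfrak m_{\eta'}^\ell$. It therefore annihilates the stalks of the $\sF^i(B')$. Thus the natural map
\begin{equation}\label{eq:zero}
\sF^i(B')\to\sF^i(B')\otimes\sO_{B'}(\Theta)
\end{equation}
is zero at all points over $\eta$.

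\smallskip\noindent{\it Step 3.}
Lemma \ref{lem:discr} gives inclusions
$$\sO_{Z'}\subset\sO_{Z'}(g'^*\Theta)\subset\sO_{Z'}(K_{Z'/Z}).$$
Their composition becomes an isomorphism after applying $R\tau_*$. Hence
$$R^i(g\tau)_*\sO_{Z'}\to R^i(g\tau)_*\sO_{Z'}(g'^*\Theta)$$
is injective. As in Step 1, the $\psi$-part of this map at $\eta$ is the direct image of (\ref{eq:zero}), which is zero. So $\sF^i(B)_\eta=0$ for all $i$, contradicting $\ell>0$.
\end{proof}

\section{Proof of Theorems \ref{MT1} and \ref{MT2}}

We begin with Theorem \ref{MT2} and use Notation \ref{not:fib}. Choose a prime $N$ which exceeds all multiplicities of $D$ and for which Proposition \ref{prop:fiber} holds. Since $\sL_{1/N}^N=\sO_{\hat X}(D)$, we can take the $N$-th root of $D$. We recall the properties of this construction from \cite[\S3]{EV92}.

The normalized cyclic cover $\rho:Z_0\to\hat X$ is irreducible, has rational singularities and is \'etale outside $D$. Its eigensheaf decomposition is
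$$\rho_*\sO_{Z_0}=\bigoplus_{j=0}^{N-1}\sL_{-j/N}\otimes\sO_{\hat X}(\lfloor jD/N\rfloor).$$
Let $\psi$ be the character belonging to $j=1$. By our choice of $N$, its eigensheaf is $\sL_{-1/N}$. This bundle has a flat connection with logarithmic poles along $D$ and residues in $(0,1)$. Outside $D$, the flat sections form the local system $(\rho_*\C)_\psi$.

Let $Z\to Z_0$ be a resolution and $g:Z\to B$ the induced map. Then
$$(R^ig_*\sO_Z)_\psi=R^if_*\sL_{-1/N}.$$
By Proposition \ref{prop:fiber} with $p=0$, these sheaves vanish near $b$, hence on a dense Zariski open set.

Let $Z^\circ\subset Z$ be the preimage of $f^{-1}(B^\circ)\setminus E$. It is a topological fiber bundle over $B^\circ$. No residue is a positive integer, so by Deligne's comparison theorem \cite[II.3, II.6]{De70} the logarithmic de Rham complex computes the cohomology of the local system. We get a spectral sequence
$$H^q(\hat X_b,\Omega^p_{\hat X_b}(\log\Gamma_b)\otimes\sL_{-1/N})\Longrightarrow H^{p+q}(Z^\circ_b,\C)_\psi.$$
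By Proposition \ref{prop:fiber} the limit is zero. The same then holds for every fiber of $Z^\circ\to B^\circ$. We shrink $B^\circ$ so that $g$ is smooth over it and the sheaves $(R^ig_*\sO_Z)_\psi$ vanish on it.

Now let $B'\to B$ be any model, with $g':Z'\to B'$ as in Section \ref{sec:purity}. Let $C\subset B'$ be a general complete intersection curve of very ample divisors; if $d=1$, take $C=B'$. By Bertini's theorem, $Y=g'^{-1}(C)$ is a smooth threefold. Write $h:Y\to C$ for the projection. General hyperplane sections contain no associated subvariety of the direct images, so
$$\sF^i(B')_{|C}=(R^ih_*\sO_Y)_\psi.$$
All but finitely many points of $C$ lie in the part of $B^\circ$ over which $B'\to B$ is an isomorphism. Therefore Proposition \ref{prop:disc} applies near every point of $C$, and $\sF^i(B')_{|C}=0$. Since $C$ meets every divisor of $B'$, the support of $\sF^i(B')$ has codimension at least $2$.

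Proposition \ref{prop:purity} now gives $R^if_*\sL_{-1/N}=0$ for all $i$. Consequently
$$H^i(X,\exp(-\xi/N))=H^i(\hat X,\sL_{-1/N})=0$$
for all $i$. Assertion (1) of Theorem \ref{MT2} follows by semicontinuity, and (2) by Riemann--Roch.

Finally, let $n=4$ and $a(X)\ge2$. We have just seen that $\chi(X,\sO_X)=0$. Corollary \ref{cor:ineq} gives $c_4=0$, and (\ref{eq:RR}) gives $c_2^2=0$. The remaining Chern numbers contain a factor $c_1$. This proves Theorem \ref{MT1}. \qed

\section{Proof of Theorem \ref{MT3}}

We cut the algebraic reduction by curves in the base and obtain non-K\"ahler elliptic surfaces. This device is used for locally conformally K\"ahler manifolds in \cite{OVV26}, where it leads to an elliptic action after an alteration and a modification. In our situation $K_X\equiv0$ forces the action to be holomorphic on $X$ itself, in analogy with the theory of minimal models.

Let $\sigma:\hat X\to X$ be a modification by a manifold, and let $f:\hat X\to B$ be an algebraic reduction with $B$ a projective manifold. No divisor of $\hat X$ dominates $B$. Indeed, such a divisor would be ample on the general fiber, and $\hat X$ would be Moishezon. In particular $R=K_{\hat X/X}$ is vertical. Since $K_{\hat X}\equiv R$, the general fiber is an elliptic curve.

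\smallskip\noindent{\it Step 1. The action on an open set.}
Let $C\subset B$ be a general complete intersection curve, and consider the smooth elliptic surface $S=f^{-1}(C)$. If $H$ is a very ample divisor on $B$, then $\sigma^*\sigma_*f^*H$ restricts to a non-zero effective divisor on $S$ which is cohomologous to zero. So $S$ is not K\"ahler, and $b_1(S)$ is odd.

A class in $H^1(S,\mathbb Q)$ which does not come from $C$ restricts to a non-zero invariant class on the general fiber. In a suitable basis, the monodromy therefore acts on the period $\tau$ by integral translations. The bounded function $\exp(2\pi i\tau)$ extends over $C$ and is constant. Hence $\tau$ is constant and the monodromy is trivial.

By Kodaira's classification, the singular fibers of the relatively minimal model $S_0$ are then multiples of smooth elliptic curves. Near such a fiber, $S_0$ is a logarithmic transform of a product. Thus the translations of the smooth fibers extend to $S_0$; see \cite[V.7, V.10, V.13]{BHPV04}.

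Let $B^\circ\subset B$ be a dense Zariski open set such that $f$ is smooth over $B^\circ$ and $X^\circ=f^{-1}(B^\circ)$ avoids $R$. By the Lefschetz theorem, $\pi_1(C\cap B^\circ)\to\pi_1(B^\circ)$ is surjective. So the monodromy over $B^\circ$ is trivial, and the period is constant as before. Hence $X^\circ\to B^\circ$ is a principal bundle under an elliptic curve $T$. Let $v$ be the vector field on $X^\circ\subset X$ which generates the action.

\smallskip\noindent{\it Step 2. Extension across divisors.}
Let $P\subset X\setminus X^\circ$ be a prime divisor. By Hironaka's flattening theorem \cite{Hi75}, we can choose $\hat X$ and $B$ such that the strict transform $\hat P$ maps onto a divisor of $B$. Step 1 applies to this model as well.

Let $\Phi=\sum m_jC_j$ be a fiber of $S\to C$ which meets $\hat P$. Let $C_0$ be its elliptic component. The other components are rational and are contracted in $S_0$. Write $\sum k_jC_j$ and $\sum r_jC_j$ for the parts of $K_{S/S_0}$ and of $R_{|S}$ supported in $\Phi$. Then $k_0=0$, and $k_j>0$ for $j>0$.

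Both divisors have intersection number $K_S\cdot C_i$ with each $C_i$. For the first this holds because $K_{S_0}$ has degree zero on fibers. For the second it follows from adjunction and $K_X\equiv0$. By Zariski's lemma,
$$r_j=k_j+\lambda m_j$$
for some $\lambda\in\mathbb Q$. Taking $j=0$ gives $\lambda\ge0$, so $r_j>0$ for all $j>0$. Thus every rational component of $\Phi$ lies in $R$.

As $\hat P$ is not exceptional and $C$ is general, no component of $\hat P\cap S$ lies in $R$. The curve $\hat P\cap S$ therefore consists of elliptic components, and $v_{|S}$ is holomorphic at its general points.

Now move $C$ in a small general family. Near a general point of $P$ we find coordinates in which $P=\{z_1=0\}$ and the surfaces $S$ are the level sets of $(z_3,\dots,z_n)$. The Laurent coefficients of $v$ of negative order in $z_1$ vanish on each of these surfaces, hence identically. So $v$ extends across the general point of $P$. By Hartogs' theorem it extends to $X$.

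\smallskip\noindent{\it Step 3. Conclusion.}
The flow of $v$ is trivial on the period lattice of $T$, since this is so on $X^\circ$. Thus $T$ acts on $X$. At a fixed point, the representations of $T$ on all jet spaces would be trivial, because $T$ is a compact connected complex group. The action would then be trivial, which it is not. So $v$ has no zero and all stabilizers are finite. By Bott's theorem \cite{Bo67}, a compact complex manifold with a nowhere vanishing holomorphic vector field has vanishing Chern numbers. \qed

\end{document}
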